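\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\DeclareMathOperator{\dv}{div}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Nirenberg problem for the second fundamental form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we prescribe the Gauss curvature of a closed convex surface together with the conformal class of its second fundamental form. In $\RR^3$, $\Sp^3$ and $\mathbb H^3$ we prove compactness, a degree formula, and existence under the index condition known from the Nirenberg problem. No smallness or pinching is assumed. As an application we obtain $f$-harmonic diffeomorphisms of the two-sphere.
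\end{abstract}

\maketitle

\section{Introduction}

A closed surface of positive curvature in $\RR^3$ carries three Riemannian metrics, namely its fundamental forms $\I$, $\II$ and $\III$. Given a positive function $K$ on the round sphere $(\Sp^2,g_0)$, one may ask for a surface $\Sp^2\to\RR^3$ with Gauss curvature $K$ for which one of these forms is conformal to $g_0$.

For $\III$, the Gauss map must be a M\"obius transformation $\phi$. The solution of the Minkowski problem \cite{Nir} then reduces the question to the three equations $\int K^{-1}\phi\;\phi^*dA=0$. For $\I$, the solution of the Weyl problem \cite{Nir} turns the question into the Nirenberg problem. There one has the obstruction of Kazdan and Warner \cite{KW}, Moser's theorem for even functions \cite{Moser}, and the index counting theorem of Chang and Yang \cite{CY}. See also \cite{BC,CGY,Han,Li}.

The conformal structure of $\II$ has long been used in surface theory, see e.g. \cite{AS,Klotz,Milnor}. Formulas which represent a surface in this structure by its Gauss map were given by G\'alvez and Mart\'inez \cite{GM} in $\RR^3$ and by Folha and Pe\~nafiel \cite{FP} in $\Sp^3$. They do not decide which functions $K$ occur on closed surfaces, and we know of no earlier counterpart of the theorems of Moser and Chang--Yang for $\II$. The related problem of prescribing the mean curvature and the conformal class of $\I$ is studied in \cite{AHO,And,Xu}.

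In $\RR^3$, the problem for $\II$ amounts to finding a \emph{diffeomorphism} $u:\Sp^2\to\Sp^2$ with
\begin{equation}\label{fh}
\dv(f\nabla u)+f|\nabla u|^2u=0,\qquad f=K^{-1/2}.
\end{equation}
Solutions of \eqref{fh} are the $f$-harmonic maps of Lichnerowicz, see \cite[(10.20)]{EL}. They are also the stationary states of the inhomogeneous Heisenberg ferromagnet. For non-constant $f$ the energy $\int f|\nabla u|^2$ has no minimizer of degree one, since its infimum $8\pi\min f$ is only approached by concentration. Li and Wang \cite{LW} showed that Palais--Smale sequences can blow up only at critical points of $f$, and Course \cite{Course} constructed solutions on a disc. For $\alpha$-harmonic maps, where the weight depends on $|\nabla u|$, diffeomorphic solutions were recently studied by Gao and Zhu \cite{GZ}.

Our purpose is to prove the theorems of Moser and Chang--Yang for $\II$ in all three space forms. The results are stated in Section \ref{S2}. In Section \ref{S3} we define a degree which counts only convex solutions. It rests on an a priori estimate: up to a M\"obius transformation, the Gauss map of every solution is uniformly bi-Lipschitz. The proofs occupy Sections \ref{S4}--\ref{S6}, and Section \ref{S7} contains applications. A standard fact from degree theory is proved in the Appendix.

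\section{Statement of the main results}\label{S2}

Let $M_\kappa$ be the complete simply connected three-manifold of constant curvature $\kappa\in\{-1,0,1\}$. An \emph{ovaloid} is a smooth immersion $\Sp^2\to M_\kappa$ whose second fundamental form is positive definite. By the theorems of Hadamard and do Carmo--Warner \cite{dCW}, it is an embedding onto the boundary of a convex body, which lies in an open hemisphere if $\kappa=1$. Given $K\in C^\infty(\Sp^2)$, we look for an ovaloid with
\begin{equation}\label{P}
\II\ \text{ conformal to } g_0,\qquad k_1k_2=K,
\end{equation}
where $k_1,k_2$ are the principal curvatures. The intrinsic curvature is then $K+\kappa$. We assume throughout that
\begin{equation}\label{pos}
K>0\quad\text{and}\quad K+\kappa>0 .
\end{equation}

Unless stated otherwise, $\nabla$, $\Delta$ and $dA$ refer to $g_0$. We call $K$ \emph{nondegenerate} if $|\nabla K|+|\Delta K|>0$ on $\Sp^2$. In this case $\nabla K$ does not vanish on the boundary of $\{\Delta K<0\}$, and we denote by $\iota(K)$ its total Poincar\'e--Hopf index in this set. For a Morse function,
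\[
\iota(K)=\sum_{\nabla K(p)=0,\ \Delta K(p)<0}(-1)^{\operatorname{ind}(K,p)} .
\]

\begin{theorem}\label{T1}
Let $K$ be nondegenerate and satisfy \eqref{pos}.
\begin{enumerate}[(a)]
\item The set of solutions of \eqref{P} is compact in $C^\infty$ modulo isometries of $M_\kappa$.
\item If $\iota(K)\neq1$, then \eqref{P} has a solution.
\end{enumerate}
\end{theorem}

More precisely, we show that the degree of the problem is $\pm(1-\iota(K))$. The hypothesis $\iota(K)\ne1$ cannot be omitted: by Lemma \ref{L:KW} below there is no solution for $K=3+x_3$. A simple special case is the following.

\begin{corollary}
Let $K$ be a Morse function satisfying \eqref{pos}. If $K$ has at least two local maxima and $\Delta K>0$ at every saddle point, then \eqref{P} has a solution.
\end{corollary}

In the presence of symmetry no condition on the critical points is needed.

\begin{theorem}\label{T2}
Let $G\subset O(3)$ be a subgroup whose elements have no common fixed point in $\Sp^2$. Then \eqref{P} has a solution for every $G$-invariant $K$ satisfying \eqref{pos}. In particular, this is so if $K(-x)=K(x)$.
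\end{theorem}

\section{Definition of the degree}\label{S3}

We deform first the ambient curvature and then $K$. Put $w=-\frac12\log K$ and
\[
\mathcal P=\{(s\kappa,1):0\le s\le1\}\cup\{(0,t):0\le t\le1\}.
\]
For $(c,t)\in\mathcal P$ we consider \eqref{P} with $K^t=e^{-2tw}$ in place of $K$, in the projective model of curvature $c$,
\[
g_c=\frac{|dX|^2}{N}-\frac{c\,(X\cdot dX)^2}{N^2}\quad\text{on }\{X\in\RR^3:\ N:=1+c|X|^2>0\}.
\]
For a surface $X$ with Euclidean unit normal $u$ and $h=X\cdot u$, the fundamental forms with respect to $g_c$ and to the Euclidean metric are related by
\begin{equation}\label{proj}
\II=\frac{\II_{\rm euc}}{\sqrt{N(1+ch^2)}},\qquad \det\I=\frac{1+ch^2}{N^3}\det\I_{\rm euc}.
\end{equation}
We therefore need a Euclidean ovaloid with $\II_{\rm euc}$ conformal to $g_0$ and with Euclidean Gauss curvature $F^{-2}$, where
\begin{equation}\label{F}
F=e^{tw}\,\frac{1+c|X|^2}{1+c(X\cdot u)^2}.
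\end{equation}

After a reflection we may assume that the outer normal $u$ is an orientation preserving diffeomorphism. Let $z=x+iy$ be an oriented conformal coordinate, so that $J=u\cdot(u_x\times u_y)>0$. The two requirements are then equivalent to the classical Lelieuvre formula
\begin{equation}\label{Lel}
dX=\theta:=F\,(u_y\times u\,dx+u\times u_x\,dy),\qquad\text{i.e.}\quad X_z=-iF\,u\times u_z .
\end{equation}
Indeed, $\II_{\rm euc}=dX\cdot du$ is conformal if and only if $X_x\perp u_y$, $X_y\perp u_x$ and $X_x\cdot u_x=X_y\cdot u_y$. This means that \eqref{Lel} holds with some function $F>0$. In that case $\II_{\rm euc}=FJ|dz|^2$ and $X_x\times X_y=F^2u_x\times u_y$, so $X$ is an immersion of curvature $F^{-2}$. The form $\theta$ is closed if and only if $\dv(F\,u\times\nabla u)=0$, that is,
\begin{equation}\label{equ}
\Delta u+\nabla\log F\cdot\nabla u+|\nabla u|^2u=0 .
\end{equation}

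Set
\[
m(X)=\frac14\int_{\Sp^2}X\,\big(X\cdot(X_x\times X_y)\big)\,dx\,dy .
\]
For an ovaloid as above this is the first moment of the enclosed Euclidean body. A \emph{centered solution} is a smooth pair $(u,X)$ such that $u$ is an orientation preserving diffeomorphism of $\Sp^2$, $N>0$, \eqref{F} and \eqref{Lel} hold, and $m(X)=0$.

Every solution of \eqref{P} is congruent to a centered one. This is clear for $\kappa=0$. For $\kappa=\pm1$, regard $M_\kappa$ as a quadric in Euclidean or Lorentzian $\RR^4$. In the projective chart centered at $p$, the enclosed body $\Omega$ has Euclidean volume $\int_\Omega|\langle p,y\rangle|^{-4}dV(y)$. The gradient of this function of $p$ is $\pm4$ times the first moment in that chart. If $\kappa=-1$, the function tends to $0$ at infinity and has a maximum. If $\kappa=1$, we consider it on the open set where $\langle p,\cdot\rangle>0$ on $\Omega$. It tends to $\infty$ at the boundary of this set, by Fatou's lemma and because an unbounded convex set with interior has infinite volume. So it has a minimum.

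We now remove the constraint $|u|=1$ and the invariance under rotations. Fix $0<\alpha<1$ and let
\[
E=C^{2,\alpha}(\Sp^2,\RR^3)^2\times\RR^3,\qquad E'=C^{\alpha}(\Sp^2,\RR^3)^2\times\RR^3 .
\]
Write $\partial_1$ for the derivative at the pole $e_3$ in the direction $e_1$. Let $\mathcal U_c\subset E$ be the open set of triples $(u,X,\omega)$ such that $|u|>0$, the map $u/|u|$ is an orientation preserving diffeomorphism, $N>0$, $u^3(e_3)>0$ and $\partial_1u^1>0$. On $\mathcal U_c$ define $F$ by \eqref{F} with $u/|u|$ in place of $u$, and define $T=T_{c,t}:\mathcal U_c\to E'$ by
\begin{align*}
T_{(1)}&=\Delta u+\nabla\log\frac{F}{|u|^2}\cdot\nabla u+\frac{|\nabla u|^2}{|u|^2}\,u-(|u|^2-1)u+\omega\times u,\\
T_{(2)}&=\Delta X-\dv\theta+m(X),\\
T_{(3)}&=\ell(u):=\big(u^1(e_3),\,u^2(e_3),\,\partial_1u^2\big).
\end{align*}

\begin{lemma}\label{L:zero}
The zeros of $T$ in $\mathcal U_c$ are the triples $(u,X,0)$, where $(u,X)$ is a centered solution with $u(e_3)=e_3$ and $\partial_1u\in\RR_+e_1$.
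\end{lemma}

\begin{proof}
Such triples are clearly zeros. Conversely, let $T=0$. Taking the scalar product of $T_{(1)}$ with $u$, we get
\[
\big(\Delta+\nabla\log(F|u|^{-2})\cdot\nabla\big)|u|^2=2(|u|^2-1)|u|^2 .
\]
Evaluating at a maximum and at a minimum gives $|u|\equiv1$. Hence
\[
\dv(F\,u\times\nabla u)+F\,u\times(\omega\times u)=0 .
\]
We integrate and take the scalar product with $\omega$. This gives $\int F|\omega\times u|^2=0$, so $\omega=0$ and $\theta=d\tilde X$ for some $\tilde X$. Now $\Delta(X-\tilde X)=-m(X)$, and therefore $m(X)=0$ and $dX=\theta$. Smoothness follows from \eqref{Lel}, \eqref{equ} and Schauder theory.
\end{proof}

Each centered solution has exactly one rotated copy of this form. Observe that $\dv\theta$ contains no second derivatives, because
\[
(u_y\times u)_x+(u\times u_x)_y=-2u_x\times u_y .
\]
Consequently, if $L=(\Delta-1,\Delta-1,Id):E\to E'$, then $L^{-1}T-Id$ is compact near each point, jointly in $(c,t)$. Thus $L^{-1}T$ has a Leray--Schauder degree as soon as its zero set is compact. This is provided by the next theorem, which we prove in Section \ref{S6}.

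\begin{theorem}\label{T3}
Let $K$ satisfy \eqref{pos} and let $(u,X)$ be a centered solution with $(c,t)\in\mathcal P$.
\begin{enumerate}[(a)]
\item There is a M\"obius transformation $\phi$ such that
\[
|X|\le C,\qquad N\ge C^{-1},\qquad C^{-1}\phi^*g_0\le u^*g_0\le C\phi^*g_0,
\]
where $C$ depends only on $\|\log K\|_{C^1}$ and $\min K+\kappa$.
\item Assume either that $K$ is nondegenerate and $t>0$, or that $u$ commutes with a group $G$ as in Theorem \ref{T2}. Then
\[
u^*g_0\ge C_0^{-1}g_0,\qquad \|u\|_{C^j}+\|X\|_{C^j}\le C_j\quad(j\ge1),
\]
where the $C_j$ depend only on $j$, $K$ and, in the second case, $G$.
\end{enumerate}
\end{theorem}

\begin{remark}
By (a), \eqref{proj} and \eqref{Lel}, the principal curvatures of every solution of \eqref{P} lie between two positive constants with the same dependence as $C$.
\end{remark}

\begin{definition}
Let $K$ be nondegenerate and satisfy \eqref{pos}, and let $(c,t)\in\mathcal P$ with $t>0$. We set
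\[
\deg(K)=\deg_{L.S.}(L^{-1}T_{c,t},\mathcal O,0),
\]
where $\mathcal O$ is a small neighborhood of the compact set $T_{c,t}^{-1}(0)\subset\mathcal U_c$.
\end{definition}

For each $\varepsilon>0$, the zeros with $t\ge\varepsilon$ form a compact subset of the relatively open set $\{(c,t,y):y\in\mathcal U_c\}\subset\mathcal P\times E$. By excision and homotopy invariance (see \cite{NirBook}), $\deg(K)$ does not depend on $\mathcal O$, $c$ or $t$.

\section{Some estimates for diffeomorphisms of the sphere}\label{S4}

For every M\"obius transformation $\phi$ there are $p\in\Sp^2$ and $0<\lambda\le1$ such that
\begin{equation}\label{mob}
\phi^*g_0=\frac{4\lambda^2|dz|^2}{(\lambda^2+|z|^2)^2},
\end{equation}
where $z$ is a stereographic coordinate centered at $p$. Hence $\phi^*g_0=\rho^2g_0$ with $\rho\le C\lambda/(\lambda^2+d(\cdot,p)^2)$. By rearrangement,
\begin{equation}\label{kato}
\sup_{x\in\Sp^2}\int_{\Sp^2}\frac{\rho(y)}{d(x,y)}\,dA(y)\le C\int_0^\infty\frac{\lambda\,dr}{\lambda^2+r^2}\le C,
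\end{equation}
with $C$ independent of $\phi$.

The use of the similarity principle to bound the Jacobian of a univalent solution goes back to Heinz \cite{Heinz}. Thanks to \eqref{kato}, it can be applied uniformly along the M\"obius group.

\begin{lemma}\label{L:bilip}
Let $u$ be a smooth orientation preserving diffeomorphism of $\Sp^2$ and $b$ a vector field such that
\[
\Delta u+b\cdot\nabla u+|\nabla u|^2u=0,\qquad |b|\le A(1+|\nabla u|),\qquad \int_{\Sp^2}|\nabla u|^2\le A .
\]
Then there is a M\"obius transformation $\phi$ such that $v=u\circ\phi^{-1}$ satisfies $C^{-1}g_0\le v^*g_0\le Cg_0$, where $C$ depends only on $A$.
\end{lemma}

\begin{proof}
\noindent\underline{Step 1.} A local representation.

Choose $\phi$ so that $v$ fixes $e_1,e_2,e_3$, and let $\rho$ be the conformal factor of $\phi^{-1}$. Then $\int|\nabla v|^2\le A$, and $v$ satisfies the same equation with a field $\tilde b$ such that $|\tilde b|\le A(\rho+|\nabla v|)$.

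By the Courant--Lebesgue lemma, for small $\delta$ each point is the center of a disc of radius between $\delta$ and $\sqrt\delta$ whose boundary is mapped to a Jordan curve of length at most $C|\log\delta|^{-1/2}$. The image of this disc contains at most one of the points $e_i$, so it is the small component of the complement of the curve. Thus $v$ has a modulus of continuity depending only on $A$. Fix $r=r(A)\le\frac12$ such that $|v-v(x_0)|\le\frac14$ on the closure of the stereographic disc $D=\{|\zeta|<r\}$ centered at any point $x_0$.

Let $n$ and $a$ be unit vectors with $|n-v(x_0)|\le\frac14$ and $a\neq\pm n$. Then $n\cdot v\ge\frac12$ on $\overline D$, and we put
\[
\varphi=\frac{a\cdot v}{n\cdot v}.
\]
This is a non-constant affine function of the central projection of $v$. Since $v$ is a diffeomorphism, $\varphi$ has no critical points. Its numerator and denominator solve the same linear equation, so
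\[
\Delta\varphi+\big(\tilde b+2\nabla\log(n\cdot v)\big)\cdot\nabla\varphi=0 .
\]
Hence $\beta=\varphi_{\zeta\bar\zeta}/\varphi_\zeta$ satisfies $|\beta|\le C(\rho+|\nabla v|)$, and
\begin{equation}\label{sim}
\varphi_\zeta=e^{s}\,\Psi,\qquad s(\zeta)=\frac1\pi\int_D\frac{\beta(\xi)}{\zeta-\xi}\,d^2\xi,
\end{equation}
where $\Psi$ is holomorphic and has no zeros in $D$.

Let $M=\max_{\Sp^2}|\nabla v|$. The contribution of $\rho$ to $s$ is bounded by \eqref{kato}. For that of $|\nabla v|$ we use the bound $M$ where $|\xi-\zeta|<1/(2+M)$, and the Cauchy--Schwarz inequality elsewhere. We obtain
\begin{equation}\label{sbound}
\|s\|_{L^\infty(D)}\le C\sqrt{\log(2+M)} .
\end{equation}

\medskip
\noindent\underline{Step 2.} The upper bound.

Let $|\nabla v(x_0)|=M$. Take $n=v(x_0)$, and choose $a\perp n$ with $|\nabla\varphi(x_0)|\ge M/2$. By \eqref{sim}, \eqref{sbound} and the mean value inequality for $\Psi$,
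\[
M\le Ce^{\|s\|_\infty}\|\Psi\|_{L^2(D)}\le Ce^{2\|s\|_\infty}\|\nabla v\|_{L^2}\le Ce^{C\sqrt{\log(2+M)}} .
\]
Therefore $M\le C$. It follows that $s$ and $\Psi$ in \eqref{sim} are always bounded by a constant depending only on $A$.

\medskip
\noindent\underline{Step 3.} The lower bound.

If it fails, there are maps $v_k$ as above, points $x_k$ and unit vectors $a_k\perp v_k(x_k)$ with $\nabla(a_k\cdot v_k)(x_k)\to0$. We may assume that $x_k\to x_\infty$, $a_k\to a$ and $v_k\to v_\infty$ uniformly. The map $v_\infty$ is onto, so the set $Z=\{a\cdot v_\infty=0\}$ is not all of $\Sp^2$.

Let $x_0\in Z$ and $n=v_\infty(x_0)$. For large $k$, Step 1 applies to $\varphi_k=a_k\cdot v_k/n\cdot v_k$ on the disc $D$ centered at $x_0$. We claim that
\begin{equation}\label{claim}
\text{if }\ \nabla\varphi_k(y_k)\to0\ \text{ with $y_k$ in a compact subset of $D$, then }D\subset Z .
\end{equation}
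Indeed, the $\Psi_k$ are uniformly bounded, have no zeros, and $\Psi_k(y_k)\to0$. By the theorems of Montel and Hurwitz they tend to $0$ locally uniformly. So does $\nabla\varphi_k$, and the limit of $\varphi_k$ is constant. It vanishes at $x_0$, which proves \eqref{claim}.

Taking $x_0=x_\infty$ and $y_k=x_k$, we see that $Z$ has non-empty interior. Now let $x_0$ lie in the closure of this interior. Then $\varepsilon_k^2:=\max_{D'}|\varphi_k|\to0$ for some closed disc $D'\subset D$, with center $\zeta'$ say. For large $k$ the function $\varphi_k+\varepsilon_k|\zeta-\zeta'|^2$ attains its minimum over $D'$ at an interior point $y_k$, and $\nabla\varphi_k(y_k)\to0$. By \eqref{claim}, $x_0$ is an interior point of $Z$. The interior of $Z$ is thus closed, so $Z=\Sp^2$, a contradiction.
\end{proof}

Next we show that the derivative of a concentrating solution has a simple form in the neck region. We write $D_z$ and $\Delta_z$ for the Euclidean gradient and Laplacian in the coordinate $z$.

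\begin{lemma}\label{L:neck}
Let $u_k,\phi_k$ be as in Lemma \ref{L:bilip} with a fixed $A$, and let $\lambda_k$ and $z$ correspond to $\phi_k$ as in \eqref{mob}. If $r_k\to0$ and $\lambda_k/r_k\to0$, then along a subsequence there is $q\in\mathbb C^3$ such that
\[
\max_{|z|=r_k}\big|\lambda_k^{-1}z^2\,\partial_zu_k-q\big|\to0 .
\]
\end{lemma}

\begin{proof}
Let $U_k(z)=r_k\lambda_k^{-1}\big(u_k(r_kz)-u_k(r_k)\big)$. Lemma \ref{L:bilip} gives $|D_zU_k|\le C|z|^{-2}$, and the equation gives
\[
|\Delta_zU_k|\le C\Big(r_k+\frac{\lambda_k}{r_k}|D_zU_k|\Big)|D_zU_k| .
\]
So a subsequence converges in $C^1_{loc}(\mathbb C\setminus\{0\})$ to a harmonic function $U$ with values in $\RR^3$. The function $z^2U_z$ is holomorphic and bounded, hence constant.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S5}

In this section we take Theorem \ref{T3} for granted. It implies Theorem \ref{T1}(a), because every solution is congruent to a centered one. Part (b) follows from Lemma \ref{L:zero} and the next proposition. As in \cite{CGY,Li}, we compute the degree near the constant function.

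\begin{proposition}\label{P:deg}
If $K$ is nondegenerate and satisfies \eqref{pos}, then $\deg(K)=\pm(1-\iota(K))$.
\end{proposition}

\begin{proof}
We take $c=0$, so that $F=e^{tw}$, and write $T_t=T_{0,t}$.

\medskip
\noindent\underline{Step 1.} The zeros of $T_0$ form a nondegenerate three-manifold.

Harmonic maps $\Sp^2\to\Sp^2$ are weakly conformal. Hence the zeros of $T_0$ are the triples $y_\xi=(u_\xi,u_\xi,0)$, where $u_\xi$ is a M\"obius transformation normalized as in Lemma \ref{L:zero}. These transformations are parametrized by the metrics \eqref{mob}, that is, by the points $\xi=\frac{1-\lambda}{1+\lambda}\,p$ of the open unit ball.

Write $u=u_\xi$, and decompose a variation of $u$ as $\sigma u+Y$ with $Y\perp u$. The linearization of $T_{(1)}$ at $y_\xi$ is
\begin{equation}\label{lin}
\mathcal JY+(\Delta\sigma-2\sigma)u+\dot\omega\times u,
\end{equation}
where $\mathcal J$ is the self-adjoint Jacobi operator of the harmonic map $u$. For the identity map, $\mathcal J$ equals $2$ minus the Hodge Laplacian. By conformal invariance it follows that
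\[
\ker\mathcal J=\{a-(a\cdot u)u+b\times u:\ a,b\in\RR^3\}.
\]

Consider an element of $\ker DT_0(y_\xi)$. The normal part of \eqref{lin} gives $\sigma=0$. Pairing \eqref{lin} with $\dot\omega\times u$ gives $\dot\omega=0$. Thus $Y\in\ker\mathcal J$ and $\ell(Y)=0$. Since $b\mapsto\ell(b\times u)$ is an isomorphism of $\RR^3$, these $Y$ form a three-dimensional space. Finally, $\dot X$ is determined by $Y$. Indeed, $Dm(X)a=\frac{4\pi}3a$ for constant vectors $a$, so the operator $\Delta+Dm(X)$ is invertible. Hence $\ker DT_0(y_\xi)$ is spanned by the $\partial y_\xi/\partial\xi_i$.

\medskip
\noindent\underline{Step 2.} The reduced map.

Let $W_i=\partial u_\xi/\partial\xi_i-b_i\times u$, where $b_i\in\RR^3$ is chosen so that $W_i$ is $L^2$-orthogonal to all fields $b\times u$. The $W_i$ are linearly independent Jacobi fields, and they are orthogonal to \eqref{lin}. As $DT_0(y_\xi)$ has index zero, its range is the kernel of the surjection
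\[
\pi_\xi:E'\to\RR^3,\qquad \pi_\xi(y)=\Big(\int_{\Sp^2}y_{(1)}\cdot W_i\,dA\Big)_{i=1,2,3}.
\]
The first component of $\partial_tT_t(y_\xi)|_{t=0}$ is $\nabla w\cdot\nabla u$, which is the tangential part of $\dv(w\nabla u)$. Since $\int w|\nabla u|^2$ is invariant under rotations of $u$, we find
\[
\pi_\xi\,\partial_tT_t(y_\xi)\big|_{t=0}=-\nabla_\xi\Gamma,\qquad \Gamma(\xi)=\frac12\int_{\Sp^2}w\,|\nabla u_\xi|^2\,dA .
\]

\medskip
\noindent\underline{Step 3.} The degree of $\nabla_\xi\Gamma$.

Let $\bar w_p(r)$ be the mean of $w$ over $\{|z|=r\}$, with $z$ centered at $p$. By \eqref{mob},
\[
\Gamma=\int_0^\infty\bar w_p(r)\frac{8\pi\lambda^2r\,dr}{(\lambda^2+r^2)^2}=4\pi w(p)+4\pi\int_0^\infty\bar w_p'(r)\frac{\lambda^2\,dr}{\lambda^2+r^2}.
\]
The averaging $w\mapsto\Gamma(\cdot,\lambda)$ commutes with rotations, so $\Gamma(\cdot,\lambda)\to4\pi w$ in $C^1(\Sp^2)$ as $\lambda\to0$. Moreover, $\bar w_p'$ is bounded and $\bar w_p'(r)=2\Delta w(p)\,r+O(r^2)$. Thus, uniformly in $p$,
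\[
\partial_\lambda\Gamma=16\pi\,\Delta w(p)\,\lambda\log\frac1\lambda+O(\lambda).
\]

Let $B=\{\xi:\lambda>\lambda_1\}$ with $\lambda_1$ small. On $\partial B$ we compare $\nabla_\xi\Gamma$ with the field $\nabla w(p)-\Delta w(p)\,p$. Near the critical set of $w$ their radial parts are non-zero and have the same sign. Elsewhere their tangential parts have a positive scalar product. The two fields are therefore homotopic through non-vanishing fields.

By Morse's formula \cite{Morse}, the degree of a field on a ball is $1$ minus the total index of its tangential part on the portion of the boundary where it points inward. For the second field this portion is $\{\Delta w>0\}$. We have $\nabla w=-\nabla K/2K$, and $\Delta w=-\Delta K/2K$ at critical points. In two dimensions a change of sign does not affect the index of a vector field. Hence
\[
\deg(\nabla_\xi\Gamma,B,0)=1-\iota(K).
\]

\medskip
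\noindent\underline{Step 4.} Conclusion.

The bounds in Theorem \ref{T3}(b) are uniform in $t>0$. As $t\to0$, the zeros of $T_t$ therefore approach a compact subset of $\{y_\xi\}$, and we choose $\lambda_1$ so small that the corresponding points $\xi$ lie in $B$. For small $t$, all zeros then lie in the tube $\mathcal N$ of Lemma \ref{L:app} in the Appendix. That lemma gives $\deg(K)=\pm\deg(\nabla_\xi\Gamma,B,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We restrict $T$ and $L$ to maps $u,X$ which commute with $G$, and to $\omega$ in
\[
\mathfrak z=\{\omega\in\RR^3:\ \gamma\omega=(\det\gamma)\,\omega\ \text{ for all }\gamma\in G\}.
\]
This is the Lie algebra of the centralizer of $G$ in $SO(3)$. Being the fixed space of a group of rotations, it has dimension $0$, $1$ or $3$. The components $T_{(1)}$ and $T_{(2)}$ then commute with $G$ as well. We treat $T_{(3)}$ as follows.

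If $\dim\mathfrak z=3$, we leave it unchanged. If $\dim\mathfrak z=1$, we choose coordinates with $\mathfrak z=\RR e_3$. In this case $G$ contains a non-trivial rotation about $e_3$, since otherwise it would be generated by one reflection and would have a fixed point. Hence $u(e_3)\in\RR e_3$, and $\ell(u)\in\mathfrak z$. If $\dim\mathfrak z=0$, we omit $\omega$, $T_{(3)}$ and the two conditions at $e_3$ in the definition of $\mathcal U_c$.

In each case $L^{-1}T$ is a locally compact perturbation of the identity on the restricted space, and its zeros are centered solutions by the proof of Lemma \ref{L:zero}. By Theorem \ref{T3}(b), its degree is defined and constant on all of $\mathcal P$, including $(0,0)$.

At $(0,0)$, the map $u$ is a M\"obius transformation and the metric \eqref{mob} is $G$-invariant. As $G$ fixes no point, $\lambda=1$ and $u$ is a rotation commuting with $G$. If $\dim\mathfrak z>0$, it is the identity. If $\dim\mathfrak z=0$, there are finitely many such rotations, and they have the same index because $L^{-1}T$ commutes with their action.

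At the identity, a Jacobi field $a-(a\cdot x)x+b\times x$ commutes with $G$ only if $a=0$ and $b\in\mathfrak z$. By the argument of Step 1 above, the restricted linearization is therefore invertible. So the degree is not zero, and there is a solution at $(\kappa,1)$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S6}

We begin with an identity of Kazdan--Warner type. The computation with the Codazzi equation is classical, see \cite{Milnor}, and the corresponding identity for the mean curvature is in \cite{AHO}.

\begin{lemma}\label{L:KW}
For any solution of \eqref{P} in a space of constant curvature, and any conformal vector field $V$ on $\Sp^2$,
\[
\int_{\Sp^2}V\big(\sqrt K\big)\,\operatorname{tr}_{g_0}\I\;dA=0 .
\]
\end{lemma}

\begin{proof}
Write $\II=2\tau|dz|^2$ and $\I=Q\,dz^2+2e|dz|^2+\bar Q\,d\bar z^2$. Then $K=\tau^2/(e^2-|Q|^2)$. The Christoffel symbols of $\I$ satisfy
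\[
\Gamma^z_{zz}-\Gamma^{\bar z}_{z\bar z}=(\log\tau)_z,\qquad \Gamma^z_{zz}+\Gamma^{\bar z}_{z\bar z}=\tfrac12\big(\log(e^2-|Q|^2)\big)_z,
\]
the first relation being the Codazzi equation. Hence $\Gamma^{\bar z}_{z\bar z}=-K_z/4K$, and
\[
Q_{\bar z}=2\,\I(\nabla^{\I}_{\bar z}\partial_z,\partial_z)=-\frac{K_{\bar z}Q+K_ze}{2K},\qquad\text{i.e.}\quad \big(\sqrt K\,Q\big)_{\bar z}=-\big(\sqrt K\big)_z\,e .
\]
Let $V=\nu\partial_z+\bar\nu\partial_{\bar z}$ with $\nu$ holomorphic. Stokes' theorem for the global form $\sqrt K\,Q\nu\,dz$ gives $\int\nu(\sqrt K)_z\,e\,dx\,dy=0$. We conclude by taking real parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\noindent\underline{Step 1.} Bounds for $X$.

By \eqref{pos} there is $\delta>0$ such that $K^t\ge\delta$ and $K^t+c\ge\delta$ on $\mathcal P$. By Bonnet's theorem, the diameter of the surface in the metric induced by $g_c$ is at most
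\[
d=\pi(\min K^t+c)^{-1/2}\le\pi\delta^{-1/2}.
\]
Let $R=\max|X|$, and consider the chord through the origin and a point with $|X|=R$. The origin is the centroid of the enclosed convex body, so the other end of the chord has $|X|\ge R/3$. The chord is a minimizing geodesic of $g_c$. Therefore
\[
\int_{-R/3}^{R}\frac{dr}{1+cr^2}\le d .
\]
If $c\le0$, this gives $R\le d$ and $1+cR^2\ge(\cosh d)^{-2}$. If $0<c\le1$, it gives
\[
R\le\frac3{\sqrt c}\tan\Big(\frac\pi2\sqrt{\frac c{c+\delta}}\Big)\le C .
\]
Thus $|X|\le C$ and $C^{-1}\le N\le C$. As $1+c(X\cdot u)^2$ lies between $1$ and $N$, also $C^{-1}\le F\le C$.

\medskip
\noindent\underline{Step 2.} Proof of (a).

Let $r_1,r_2$ be the Euclidean principal radii, regarded as functions of the normal, and let $h\le R$ be the support function. From $\II_{\rm euc}=FJ|dz|^2$ and $F^2=r_1r_2$ we get $F|D_zu|^2=(r_1+r_2)J$. Hence
\[
\int_{\Sp^2}F|\nabla u|^2\,dA=\int_{\Sp^2}(r_1+r_2)\,dA=\int_{\Sp^2}(\Delta h+2h)\,dA\le8\pi R .
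\]
Moreover $|\nabla X|=F|\nabla u|$, so \eqref{F} gives $|\nabla\log F|\le|\nabla w|+C|\nabla u|$. Lemma \ref{L:bilip} applies to \eqref{equ}, and (a) follows.

\medskip
\noindent\underline{Step 3.} Reduction of (b) to a lower bound for $\lambda$.

Let $p,\lambda$ correspond to $\phi$ as in \eqref{mob}. If $\lambda$ is bounded below, then $u^*g_0$ is uniformly comparable to $g_0$. By \eqref{equ}, $\Delta u$ is bounded, so $u$ is bounded in $C^{1,\alpha}$. The remaining estimates follow by using \eqref{Lel} and the Schauder estimates for \eqref{equ} in turn.

Suppose then that there are centered solutions $(u_k,X_k)$ with parameters $(c_k,t_k)\in\mathcal P$ such that $\lambda_k\to0$ and $p_k\to p$. By (a), a subsequence of the measures $|\nabla u_k|^2dA$ converges to a positive multiple of the Dirac mass at $p$. If the $u_k$ commute with $G$, then $G$ fixes $p$, which is impossible. It remains to treat the case where $K$ is nondegenerate and $t_k>0$.

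\medskip
\noindent\underline{Step 4.} We have $\nabla w(p)=0$ and $\Delta w(p)=0$.

Let $z$ be centered at $p_k$ and put
\[
\mu_k=e^{-t_kw}\,g_{c_k}(\partial_zX_k,\partial_{\bar z}X_k).
\]
By (a) and \eqref{Lel},
\begin{equation}\label{mu}
\frac{C^{-1}\lambda_k^2}{(\lambda_k^2+|z|^2)^2}\le\mu_k\le\frac{C\lambda_k^2}{(\lambda_k^2+|z|^2)^2}.
\end{equation}
We apply Lemma \ref{L:KW} to $K^{t_k}$ with the fields $\partial_x$, $\partial_y$ and $x\partial_x+y\partial_y$, and divide by $t_k$. This gives
\begin{equation}\label{two}
\int_{\mathbb C}D_zw\;\mu_k\,dx\,dy=0,\qquad \int_{\mathbb C}z\cdot D_zw\;\mu_k\,dx\,dy=0 .
\end{equation}
Since $|D_zw(z)-D_zw(0)|\le C|z|$, $\int|z|\mu_k\le C\lambda_k$ and $\int\mu_k\ge C^{-1}$, the first identity yields
\begin{equation}\label{grad}
|D_zw(0)|\le C\lambda_k .
\end{equation}
In particular $\nabla w(p)=0$.

In the second identity $z\cdot D_zw$ is bounded, so the region $|z|>1$ contributes $O(\lambda_k^2)$. For $|z|\le1$, \eqref{grad} gives
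\[
z\cdot D_zw=D_z^2w(0)(z,z)+O(\lambda_k|z|+|z|^3).
\]
Using \eqref{mu} again, we obtain
\begin{equation}\label{hess}
\int_{\lambda_k<|z|<1}D_z^2w(0)(z,z)\,\mu_k\,dx\,dy=O(\lambda_k^2).
\end{equation}

We claim that the trace-free part of the Hessian is negligible here. Let $\eta_k(r)$ be the oscillation of $\lambda_k^{-2}|z|^4\mu_k$ on the circle $|z|=r$. It is bounded by \eqref{mu}. Fix $0<s<1$ and let $r_k=\lambda_k^s$. On $|z|=r_k$ the oscillations of $w$, $u_k$, $X_k$ and $F$ are $O(r_k+\lambda_k/r_k)$. By Lemma \ref{L:neck} and \eqref{Lel}, every subsequence has a further subsequence along which $\lambda_k^{-1}z^2\partial_zX_k$ converges to a constant, uniformly on this circle. Hence $\eta_k(\lambda_k^s)\to0$.

A trace-free quadratic form has mean zero on circles. By dominated convergence, its contribution to \eqref{hess} is at most
\[
C\lambda_k^2\int_{\lambda_k}^1\eta_k(r)\,\frac{dr}r=C\lambda_k^2\log\frac1{\lambda_k}\int_0^1\eta_k(\lambda_k^s)\,ds=o\Big(\lambda_k^2\log\frac1{\lambda_k}\Big).
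\]
The trace part contributes
\[
2\Delta w(p_k)\int_{\lambda_k<|z|<1}|z|^2\mu_k\,dx\,dy,
\]
and this integral is at least $C^{-1}\lambda_k^2\log(1/\lambda_k)$ by \eqref{mu}. It follows that $\Delta w(p)=0$. Thus $\nabla K(p)=0$ and $\Delta K(p)=0$, contrary to the nondegeneracy of $K$. The proof of Theorem \ref{T3} is complete.
\end{proof}

\section{Some applications}\label{S7}

\subsection{$f$-harmonic diffeomorphisms}

For $c=0$ and $t=1$, equation \eqref{equ} is \eqref{fh}. Applying Theorems \ref{T1} and \ref{T2} to $K=f^{-2}$, we obtain the following.

\begin{corollary}\label{C:f}
Let $f$ be a smooth positive function on $\Sp^2$ which satisfies one of the conditions below.
\begin{enumerate}[(i)]
\item $|\nabla f|+|\Delta f|>0$, and the total index of $\nabla f$ in $\{\Delta f>0\}$ is not $1$.
\item $f$ is invariant under a subgroup of $O(3)$ with no common fixed point in $\Sp^2$.
\end{enumerate}
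Then there is an orientation preserving $f$-harmonic diffeomorphism $\Sp^2\to\Sp^2$.
\end{corollary}

This also produces harmonic maps in dimension three. Let $\Pi:P\to\Sp^2$ be a principal circle bundle, for instance the Hopf fibration, with any circle invariant metric. Identify the quotient conformally with $(\Sp^2,g_0)$, and let $f$ be the length of the fibers. On invariant functions the Laplacian of $P$ is a positive multiple of $\dv(f\nabla\,\cdot\,)$. Hence, if $f$ satisfies (i) or (ii), the fibers of $\Pi$ are the fibers of a harmonic submersion $u\circ\Pi$ onto the round sphere.

\subsection{Density of the admissible curvatures}

The next statement is the analogue of a density theorem of Li \cite{Li} for the Nirenberg problem.

\begin{corollary}
The functions $K$ for which \eqref{P} is solvable are $C^1$-dense among the smooth functions satisfying \eqref{pos}.
\end{corollary}

\begin{proof}
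A $C^1$-small perturbation near a maximum point creates a second local maximum. We may therefore assume that $K$ is a nondegenerate Morse function with a saddle point $p$, and that $\iota(K)=1$.

Work in a conformal coordinate centered at $p$. The Hessian of $K$ at $0$ is indefinite. So there is a compactly supported diffeomorphism $\Phi$ of the plane, with $\Phi(0)=0$, such that $\Delta(K\circ\Phi)(0)$ and $\Delta K(0)$ have opposite signs. Let $K_\varepsilon(z)=K(\varepsilon\Phi(z/\varepsilon))$. Then $K_\varepsilon\to K$ in $C^1$, because $\nabla K=O(\varepsilon)$ on the region where the two functions differ. For small $\varepsilon$ the critical points and their Morse indices are unchanged, and only the sign of the Laplacian at $p$ is reversed. Thus $\iota(K_\varepsilon)\in\{0,2\}$, and Theorem \ref{T1} applies.
\end{proof}

\appendix
\section{The degree near a nondegenerate manifold of zeros}

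We record a standard form of the Lyapunov--Schmidt reduction. Let $L:E\to E'$ be an isomorphism of Banach spaces, and let $T_t(y)$ be smooth in $(t,y)$ with $L^{-1}T_t-Id$ locally compact. Let $\xi\mapsto y_\xi$ be a smooth embedding of a neighborhood of a closed ball $\overline B\subset\RR^3$ into $T_0^{-1}(0)$. Assume that the kernel of $A_\xi=DT_0(y_\xi)$ is spanned by the $\partial y_\xi/\partial\xi_i$. Let $\pi_\xi:E'\to\RR^3$ be a smooth family of linear surjections whose kernels are the ranges of the $A_\xi$.

Choose smooth families of linear maps $P_\xi:E\to\RR^3$ and $R_\xi:\RR^3\to E'$ with $P_\xi\,\partial y_\xi/\partial\xi_i=e_i$ and $\pi_\xi R_\xi=Id$. For small $\varepsilon$, the pair $(\xi,\eta)$ gives smooth coordinates on the tube
\[
\mathcal N=\{y_\xi+\eta:\ \xi\in B,\ P_\xi\eta=0,\ \|\eta\|<\varepsilon\}.
\]

\begin{lemma}\label{L:app}
Put $\dot T=\partial_tT_t|_{t=0}$ and $\Theta(\xi)=\pi_\xi\dot T(y_\xi)$. If $\Theta\ne0$ on $\partial B$ and $\varepsilon$ is small, then for all small $t>0$,
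\[
\deg_{L.S.}(L^{-1}T_t,\mathcal N,0)=\pm\deg(\Theta,B,0).
\]
\end{lemma}

\begin{proof}
For $0\le s\le1$ let $S_s(y)=(1-s)T_t(y)+s\big(T_0(y)+tR_\xi\Theta(\xi)\big)$. Then
\[
S_s(y_\xi+\eta)=A_\xi\eta+t\big((1-s)\dot T(y_\xi)+sR_\xi\Theta(\xi)\big)+O(\|\eta\|^2+t^2).
\]
Since $\|\eta\|\le C\|A_\xi\eta\|$, a zero of $S_s$ in $\overline{\mathcal N}$ has $\|\eta\|\le Ct$. Applying $\pi_\xi$, we then get $|\Theta(\xi)|\le Ct$. So there is no zero on $\partial\mathcal N$ for small $t$, and we may replace $T_t$ by $S_1$.

Applying $Id-R_\xi\pi_\xi$, we see that $S_1=0$ exactly when $\eta=0$ and $\Theta(\xi)=0$. This remains true if $\Theta$ is perturbed, so we may assume that its zeros are nondegenerate. At such a zero,
\[
DS_1=A_\xi+tR_\xi\,D\Theta\,P_\xi=(A_\xi+R_\xi P_\xi)\circ\Lambda,
\]
where $\Lambda$ is the identity on $\ker P_\xi$ and acts as $tD\Theta$ on $\ker A_\xi$. The operator $L^{-1}(A_\xi+R_\xi P_\xi)$ is invertible for every $\xi\in B$, so its Leray--Schauder index does not depend on $\xi$. The index of $\Lambda$ is the sign of $\det D\Theta$. Summing over the zeros proves the lemma.
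\end{proof}

\end{document}
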